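\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\gr}{graph}

\begin{document}

\title{Boundary rigidity for Lagrangian submanifolds without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and results}

Boundary rigidity was discovered by Paternain, Polterovich and Siburg
\cite{PPS}. Take an optical (that is, fiberwise strictly convex) hypersurface in
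a cotangent bundle, and in it a Lagrangian submanifold $\Lambda$ which is
Lagrangian isotopic to the zero section. Their main theorem
\cite[Thm.~1.1]{PPS} says that if the characteristic flow on $\Lambda$ is
conservative, then the enclosed domain contains no other such submanifold with
the same Liouville class. They also showed that strong chain recurrence is enough
\cite[Thm.~5.2]{PPS}. Without convexity, they obtained rigidity only for minimal
flows \cite[Thm.~1.3]{PPS}.

Later work has kept the convexity. Abbondandolo, Bernardi and Cardin \cite{ABC}
reproved the theorem by means of Lyapunov functions, and treated analytic
deformations to the outer side of an optical hypersurface. The underlying link
with Aubry--Mather theory was extended to wider classes of Lagrangian
submanifolds in \cite{BS,AOS}.

Here we ask how much convexity is really needed. First, we replace it by a
contact type condition, in an arbitrary Liouville manifold, and find the exact
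dynamical criterion for rigidity. Secondly, we study what remains when convexity
is assumed only at the points of $\Lambda$: the theorem survives in dimension
two and fails in dimension three. Finally, we show that many flows which are far
from minimal, such as suspensions of Anosov maps of tori and of pseudo--Anosov
maps, make $\Lambda$ rigid in \emph{every} hypersurface. The reason is a new
kind of non--removable intersection, which comes from Nielsen fixed point theory.

\subsection{Preliminaries and basic notations}

All manifolds and functions are $C^\infty$ unless stated otherwise. Let
$(M,\omega=d\lambda)$ be a Liouville manifold, i.e., the completion of a
connected Liouville domain, with $\dim M\ge4$. Let $\Lambda\subset M$ be a
closed connected exact Lagrangian submanifold. We assume that its Maslov class
vanishes for some trivialization of the square of the canonical bundle of $M$.

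Let $U=\{H\le0\}$ be a compact domain whose boundary $\Sigma=\{H=0\}$ is a
regular level containing $\Lambda$; we do not require $\Sigma$ to be connected.
The Hamiltonian vector field, defined by $\iota_{X_H}\omega=-dH$, restricts to a
non--vanishing vector field $v$ on $\Lambda$. Its flow $\psi_t$ is the
\emph{characteristic flow}, and its orbits are called \emph{leaves}.

A \emph{competitor} is a submanifold $K\subset U$ which is the image of $\Lambda$
under a compactly supported Hamiltonian isotopy of $M$. The isotopy may leave
$U$. We call $\Lambda$ \emph{boundary rigid} if it is the only competitor.

This includes the setting of \cite{PPS}. Let $X$ be a closed connected manifold,
and $\cL$ the class of Lagrangian submanifolds of $T^*X$ which are Lagrangian
isotopic to the zero section $\cO$. A shift by a closed 1--form makes a given
$\Lambda\in\cL$ exact, and we always apply this shift tacitly. The competitors
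are then precisely those $K\in\cL$ in $U$ which have the same Liouville class as
$\Lambda$.

A \emph{Weinstein chart} identifies a neighborhood of $\Lambda$ symplectically
with a neighborhood of the zero section in $T^*\Lambda$. In any such chart,
\begin{equation}\label{taylor}
H(x,p)=p\cdot v(x)+O(|p|^2).
\end{equation}

We use some language from Conley theory \cite{Co}. Write $\Inv N$ for the union
of all leaves contained in $N\subset\Lambda$. An invariant set is
\emph{isolated} if it equals $\Inv N$ for some compact neighborhood $N$ of it. A
\emph{trapping region} is a compact set $N\neq\emptyset,\Lambda$ with
$\psi_t(N)\subset\Int N$ for all $t>0$. The flow is chain recurrent if and only
if there is no trapping region. In particular, \emph{conservative} flows (those
preserving a finite measure equivalent to a Riemannian one) are chain recurrent.

\subsection{Boundary rigidity}

\subsubsection{The star--shaped case}

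\begin{defn}\label{defstar}
The domain $U$ is \emph{star--shaped with respect to $\Lambda$} if there is a
primitive $\lambda'=\lambda+dg$ such that
\begin{enumerate}
\item[(a)] $\lambda'(X_H)>0$ on $\Sigma\setminus\Lambda$;
\item[(b)] the covector $\lambda'_x\in T_x^*M$ is zero for every $x\in\Lambda$.
\end{enumerate}
\end{defn}

Condition (a) says that $\Sigma$ is of restricted contact type away from
$\Lambda$. The definition is invariant under exact symplectomorphisms, and
refers to no fibration.

\begin{thm}\label{star}
Let $U$ be star--shaped with respect to $\Lambda$. Then $\Lambda$ is boundary
rigid if and only if its characteristic flow is chain recurrent.
\end{thm}

Suppose that $\Sigma\subset T^*X$ is optical and that the flow on
$\Lambda\in\cL$ is chain recurrent. Then $\Lambda$ is the graph of a closed form
$\alpha$ by \cite{BP}, and $\lambda'=(p-\alpha)\,dx$ satisfies (a) and (b).
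Hence Theorem~\ref{star} contains Theorems 1.1 and 5.2 of \cite{PPS}. It is
proved in Section~\ref{selec}. We also show there that (b) can be omitted when
nondegenerate closed leaves are dense, for instance for geodesic flows in
negative curvature. In general it cannot.

\begin{ex}\label{exa}
On $T^*\T^2$, let
$$H=p_1+p_1^2+p_2^4-p_2^2\cos x_2,\qquad
\lambda'=p\,dx-\tfrac23\,d(p_2\sin x_2).$$
On $\Sigma=\{H=0\}$ one computes
$$\lambda'(X_H)=p_1^2+p_2^4\big(3-\tfrac83\cos x_2\big)
+p_2^2\big(\tfrac23+\tfrac23\cos^2x_2-\cos x_2\big),$$
which is positive off $\Lambda=\cO$. All leaves of $v=\partial/\partial x_1$ are
closed. However, $\gr(df)\subset U$ for every $C^1$--small function $f(x_2)$
supported in $\{\cos x_2>1/2\}$.
\end{ex}

\begin{rem}
Smoothness matters in Theorem~\ref{star}. In \cite{ABC} it is pointed out that
chain recurrence alone may fail to give rigidity, and Lyapunov functions of
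Whitney type, which have finite smoothness, are discussed. In the $C^\infty$
category Sard's theorem rules these out; compare \cite{FFR}.
\end{rem}

\subsubsection{The locally convex case}

We say that $\Sigma$ is \emph{optical along $\Lambda$} if, in some Weinstein
chart, $\partial_p^2H(x,0)$ is positive definite on $\{p\cdot v(x)=0\}$ for every
$x\in\Lambda$. This involves only the 2--jet of $\Sigma$ at the points of
$\Lambda$.

\begin{thm}\label{local}
Let $\Sigma$ be optical along $\Lambda$. If $\Lambda$ is not boundary rigid, then
its characteristic flow has two disjoint non--empty isolated invariant sets. In
particular, $\Lambda$ is boundary rigid if all its points are recurrent.
\end{thm}

For a conservative flow without fixed points on a closed surface, all points are
recurrent. So, when $\dim\Lambda=2$, Theorem~1.1 of \cite{PPS} needs convexity
only along $\Lambda$. This is false in dimension three.

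\begin{ex}\label{exb}
On $\T^3=(\R/2\pi\Z)^3$, take the divergence free vector field
$$v=(1,u),\qquad u=(\sin2x_2\cos2x_3,\,-\cos2x_2\sin2x_3).$$
Note that $|u|\le1$. Put $p'=(p_2,p_3)$ and $r=|p'|$. The torus
$$K=\{x=(x_1,\,s-2\sin s,\,t+2\sin t),\ p=(0,\sin s,\sin t)\}$$
is the image of an exact section under the time--1 map of $p_3^2-p_2^2$. It
meets $\cO$ in the four circles $s,t\in\{0,\pi\}$. Near each of them we have
$p\cdot v=-2k_2p_2^2-2k_3p_3^2+o(r^2)$ on $K$, with $k_2,k_3\in\{1,3\}$.
Hence $p\cdot v+|p|^2\le0$ on $K\cap\{r\le\delta\}$ for small $\delta$. Let
$$H=p\cdot v+|p|^2-\beta(r),\qquad \beta(r)=3r\chi(r/\delta),$$
where $0\le\chi\le1$ vanishes near $0$ and equals $1$ on $[1,\infty)$. Since
$r\le\sqrt2$ on $K$, we get $K\subset\{H\le0\}$. On $\Sigma=\{H=0\}$, the
derivative of $H$ along the fiberwise radial field centered at $p=(-1/2,0,0)$
equals $1/2-p'\cdot u+2\beta-r\beta'$. This is positive for small $\delta$. Thus
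$\Sigma$ is a smooth hypersurface, fiberwise star--shaped about this center and
optical along $\cO$. The flow on $\cO$ is conservative, and $\cO$ is not
boundary rigid.
\end{ex}

Theorem~\ref{local} is proved in Section~\ref{maslov}.

\subsubsection{The nonconvex case}

\begin{thm}\label{any}
Let $\Sigma$ be arbitrary. Then $\Lambda$ is boundary rigid in each of the
following cases.
\begin{enumerate}
\item The characteristic flow has only one minimal set.
\item $M=T^*X$, $\Lambda\in\cL$, and the flow has a global cross--section whose
return map is topologically conjugate to an ergodic automorphism of a torus, or
to a pseudo--Anosov homeomorphism of a closed surface.
\end{enumerate}
\end{thm}

The first case covers all uniquely ergodic flows. The second covers all Anosov
diffeomorphisms of tori \cite{Ma}. In several natural classes of flows the
theorem is sharp.

\begin{ex}\label{exc}
Let $v$ generate a linear flow on a torus, or the suspension of a toral
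automorphism. If the flow is not ergodic, it has a non--constant smooth first
integral $f$. Then both $\cO$ and $\gr(df)$ lie in
$\Sigma=\{p\cdot v+\beta(|p|)=0\}$, where $\beta\ge0$ is convex, superlinear, and
zero on $[0,\max|df|]$. So \emph{such a flow forces rigidity in every
hypersurface if and only if it is ergodic}.

Next, let $v$ be a non--vanishing field on $\T^2$ with two minimal sets. By the
Denjoy--Schwartz theorem these are closed leaves, and they cut $\T^2$ into two
annuli. Pick a Morse--Bott function $f$ whose critical set consists of these two
leaves. As $df\cdot v$ vanishes to second order along them,
$df\cdot v\le C|df|^2$ for some $C>0$. Thus $\gr(df)$ is a competitor of $\cO$
in a large disc bundle with the open set $\{p\cdot v>C|p|^2\}$ removed. So
\emph{a flow on $\T^2$ forces rigidity in every hypersurface if and only if it
has only one minimal set}.
\end{ex}

\subsection{Non--removable intersections}

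Theorem~\ref{any} follows from two results which hold for every hypersurface.
By \cite[Thm.~1.5]{PPS}, in a cotangent bundle $K\cap\Lambda$ always contains a
compact invariant set. (There, $K$ need not be isotopic to $\Lambda$; our
arguments do use the isotopy.) For competitors one can say more.

\begin{thm}\label{two}
If $K\ne\Lambda$ is a competitor, then $K\cap\Lambda$ contains two disjoint
non--empty compact invariant sets.
\end{thm}

Suppose now that the flow has a global cross--section, i.e., there is a map
$\tau:\Lambda\to\R/\Z$ with $d\tau(v)>0$. Let $T$ be the return map on
$\tau^{-1}(0)$, and $\gamma$ a free homotopy class of loops with
$n=\int_\gamma d\tau\ge1$. Each fixed point of $T^n$ determines a loop along its
leaf. The points whose loop represents $\gamma$ form an open and closed subset
of $\mathrm{Fix}\,T^n$; let $i(v,\gamma)$ be its fixed point index. We call
$\gamma$ \emph{essential} if $i(v,\gamma)\ne0$.

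\begin{thm}\label{nielsen}
Let $\Lambda\in\cL$ lie in a hypersurface $\Sigma\subset T^*X$, and suppose that
its characteristic flow has a global cross--section. Then, for every competitor
$K$, each essential class is represented by a closed leaf contained in
$K\cap\Lambda$.
\end{thm}

A cross--section exists automatically when $\Sigma$ is of contact type, since
the contact form restricts to a closed form on $\Lambda$ which does not vanish
on $v$. Theorem~\ref{two} is proved in Section~\ref{spec}, and Theorems
\ref{nielsen} and \ref{any} in Section~\ref{lift}. In Section~\ref{ball} we
apply the same ideas to a question from \cite{PPS} about product tori in the
4--ball.

\section{Spectral invariants and non--removable intersections}\label{spec}

Fix a Weinstein chart. After adding the differential of a compactly supported
function to $\lambda$ and shrinking the chart, we may assume that
$\lambda=p\,dx$ there.

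\subsection{The spectral invariant}

We consider Hamiltonians $F:[0,1]\times M\to\R$ which are constant outside a
compact set. Write $\phi_F^t$ for the flow, $\phi_F=\phi_F^1$, and
$$A_F(z)=\int_0^1\big(\lambda(X_{F_t})-F_t\big)(\phi_F^tz)\,dt .$$
On $K_F=\phi_F(\Lambda)$, the function $S_F=A_F\circ\phi_F^{-1}$ is a primitive
of $\lambda$. The compact set $\Spec F=S_F(K_F\cap\Lambda)$ consists of critical
values of $S_F$, so it has measure zero.

As usual, $(G\#F)_t=G_t+F_t\circ(\phi_G^t)^{-1}$ generates $\phi_G^t\phi_F^t$,
and $\bar F_t=-F_t\circ\phi_F^t$ generates $(\phi_F^t)^{-1}$. We have
$$A_{G\#F}=A_F+A_G\circ\phi_F,$$
since both sides have the same differential and agree at infinity. In
particular, $\Spec\bar F=-\Spec F$.

\begin{thm}[Viterbo \cite{Vi}, Oh \cite{Oh}, Leclercq \cite{Le},
Leclercq--Zapolsky \cite{LZ}]
There is a real function $F\mapsto c(F)$ such that
\begin{enumerate}
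\item[(c1)] $c(F)\in\Spec F$;
\item[(c2)] $|c(F)-c(G)|\le\sup|F-G|$;
\item[(c3)] $c(G\#F)\ge c(G)+c(F)$.
\end{enumerate}
\end{thm}

Here $-c$ is the spectral invariant of the fundamental class of $\Lambda$ over
$\Z_2$. Nothing else from Floer theory will be used. We put $c_-(F)=c(F)$ and
$c_+(F)=-c(\bar F)$. Both numbers belong to $\Spec F$.

\subsection{Wells}\label{wells}

Choose a Riemannian metric on $\Lambda$ for which the chart contains $D_4$, where
$D_r=\{|p|\le r\}$. Let $2\rho>0$ be less than the injectivity radius. For
$x\in\Lambda$, define the \emph{well} $w_x(y)=w(d(x,y))$, where $w$ is smooth and
$$w(r)=\frac{r^2}{2\rho}\ \text{ on }[0,\rho],\qquad
0<w'\le2\ \text{ on }[\rho,2\rho),\qquad w\equiv h\ \text{ on }[2\rho,\infty).$$
The only critical values of $w_x$ are $0$ and $h$. Take a cut--off function
$\chi$ equal to $1$ on $[0,3]$ and supported in $[0,4)$, and set
$$B_x(y,p)=\chi(|p|)\,(h-w_x(y))-h .$$
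We extend $B_x$ to $M$ by the constant $-h$. On $D_3$ it equals $-w_x$, so there
its flow is $(y,p)\mapsto(y,p+t\,dw_x(y))$.

\begin{lemma}\label{norm}
$c(B_x)=0$ for every $x\in\Lambda$.
\end{lemma}

\begin{proof}
For $t\in(0,1]$ we have $\Spec(tB_x)=\{0,th\}$. By continuity, either
$c(tB_x)=0$ for all $(t,x)$, or $c(tB_x)=th$ for all $(t,x)$. Assume the latter.
Cover $\Lambda$ by balls of radius $\rho$ centered at $x_1,\dots,x_N$, and put
$G=\frac1NB_{x_1}\#\cdots\#\frac1NB_{x_N}$. Then $c(G)\ge h$ by (c3). But
$\Spec G$ consists of critical values of the function
$\frac1N\sum w_{x_i}<h$, contradicting (c1).
\end{proof}

The next lemma is the well known nondegeneracy of the spectral norm \cite{Vi}.

\begin{lemma}\label{nondeg}
If $K_F\ne\Lambda$ then $c_-(F)<c_+(F)$.
\end{lemma}

\begin{proof}
Both manifolds are closed, connected and of equal dimension, so there is a point
$x\in\Lambda\setminus K_F$. Rescaling the metric and then shrinking $\rho$, we
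can arrange that $B_x=-h$ near $K_F$. Then $\Spec(tB_x\#F)=\Spec F+th$. As
$\Spec F$ contains no interval, $c(B_x\#F)=c(F)+h$. Therefore
$$0=c(B_x\#F\#\bar F)\ge c(F)+h+c(\bar F),$$
that is, $c_+(F)-c_-(F)\ge h$.
\end{proof}

\subsection{Proof of Theorem~\ref{two}}

We apply the argument of \cite[Thm.~1.5]{PPS} to one action level at a time. It
rests on the following lemma.

\begin{lemma}[Sullivan \cite{Su}]\label{sull}
Let $Y$ be a complete vector field, $A$ a compact set, and $f$ a continuous
function on $A$. Suppose that $\int f\,d\mu<0$ for every invariant probability
measure $\mu$ supported in $A$ (there may be none). Then $f+dG(Y)<0$ on $A$ for
some compactly supported function $G$.
\end{lemma}

\begin{proof}
Otherwise the Hahn--Banach theorem separates the affine space $\{f+dG(Y)\}$ from
the open cone of negative functions in $C^0(A)$. This gives a probability
measure $\mu$ on $A$ with $\int f\,d\mu\ge0$ and $\int dG(Y)\,d\mu=0$ for all
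$G$. The last condition means that $\mu$ is invariant.
\end{proof}

\begin{prop}\label{level}
Let $K=K_F$ be a competitor. Then each of the sets
$A_\pm=\{z\in K\cap\Lambda\mid S_F(z)=c_\pm(F)\}$ contains a non--empty compact
invariant set.
\end{prop}

\begin{proof}
Fix a sign, and suppose that $A_\pm$ contains no such set. Then it supports no
invariant measure. Lemma~\ref{sull} with $f=0$ gives, after a change of sign, a
function $G$ with $dH(X_G)=-dG(X_H)<0$ on $A_\pm$.

As $t\to0^+$ we have $c_\pm(tG\#F)\to c_\pm(F)$. By (c1) there are points
$z_t\in K$ with $\phi_G^t(z_t)\in\Lambda$ and $S_F(z_t)\to c_\pm(F)$. They
accumulate only on $A_\pm$. Hence $H(\phi_G^tz_t)<H(z_t)\le0$ for small $t>0$,
although $H$ vanishes on $\Lambda$.
\end{proof}

If $K\neq\Lambda$, then $A_-$ and $A_+$ are disjoint by Lemma~\ref{nondeg}. This
proves Theorem~\ref{two}. \hfill\qed

\section{Local graph selectors and boundary rigidity}\label{selec}

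The proof in \cite{PPS} is based on the graph selector of Sikorav, Chaperon and
Oh. In our situation $K$ may leave the Weinstein chart, and there are no fibers
outside of it. We therefore test $K$ against the wells, imitating the
Moreau--Yosida regularization of a function. This yields a selector for a
slightly distorted copy of $K\cap D_1$.

\subsection{The local selector}

We keep the notation of Section~\ref{wells}. Let $0\le\chi_0\le1$ equal $1$ on
$[0,1/4]$ and $0$ on $[1/2,\infty)$. Put
$$k(s)=\int_0^s\rho r\chi_0(r)\,dr,\qquad j(s)=\frac{\rho s^2}2-k(s).$$
Let $\Psi$ be the time--1 map of $j(|p|)$ on $T^*\Lambda$. It preserves $|p|$, is
the identity on $D_{1/4}$, and moves points of $D_1$ along geodesics of length at
most $\rho$. For $K=K_F$, a primitive $\tilde S$ of $\lambda$ on
$\Psi(K\cap D_2)$ is given by
$$\tilde S(\Psi z)=S_F(z)+sj'(s)-j(s),\qquad s=|p(z)|.$$

\begin{prop}\label{selector}
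Suppose that $|F|\le\epsilon$ and $|S_F|\le\epsilon$, where $\epsilon<\rho/8$.
Then there is a Lipschitz function $\Phi:\Lambda\to\R$ such that, for almost
every $x$,
$$(x,d\Phi(x))\in\Psi(K\cap D_1)\qquad\text{and}\qquad
\Phi(x)=\tilde S(x,d\Phi(x)).$$
\end{prop}

\begin{proof}
Extend $E=-k(|p|)$ to $M$ by a constant. Its flow fixes $\Lambda$, and
$A_E=k(s)-sk'(s)\ge-\rho/4$. Define
$$\Phi(x)=c(B_x\#E\#F).$$
The Hamiltonian depends smoothly on $x$, so $\Phi$ is Lipschitz by (c2). Since
$\Spec(B_x\#tE)=\{0,h\}$ for all $t$, Lemma~\ref{norm} and continuity give
$c(B_x\#E)=0$. Hence $|\Phi|\le\epsilon$, again by (c2).

By (c1), there are $z\in K$ and $y\in\Lambda$ with
$$\phi_E(z)=(y,-dw_x(y)),\qquad \Phi(x)=S_F(z)+A_E(z)+w_x(y).$$
If $d(x,y)\ge\rho$, then $\Phi(x)\ge-\epsilon-\rho/4+\rho/2>\epsilon$, which is
impossible. So $d(x,y)<\rho$, and $-dw_x(y)$ is dual to $\rho^{-1}\exp_y^{-1}x$.
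Its norm is $s=d(x,y)/\rho<1$, and the time--1 map of $\rho|p|^2/2$ takes it into
$T^*_x\Lambda$. This map composed with $\phi_E$ is $\Psi$. Moreover,
$A_E(z)+w_x(y)=sj'(s)-j(s)$. We have shown that, for \emph{every} $x$, the number
$\Phi(x)$ is a value of $\tilde S$ on $\Psi(K\cap D_1)\cap T_x^*\Lambda$.

By the theorems of Rademacher and Sard, almost every $x$ is both a point of
differentiability of $\Phi$ and a regular value of the projection
$\Psi(K\cap\Int D_2)\to\Lambda$. Over such an $x$ the compact set
$\Psi(K\cap D_1)$ has finitely many points. Near $x$ it is contained in the
sheets $\gr(dS_i)$ through them, where the $S_i$ are the branches of $\tilde S$.
At each nearby point, $\Phi$ agrees with one of those $S_i$ for which
$S_i(x)=\Phi(x)$. Approaching $x$ along a curve, we see that every tangent vector
at $x$ lies in $\ker(d\Phi(x)-dS_i(x))$ for one such $i$. A real vector space is
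not a finite union of proper subspaces, so $d\Phi(x)=dS_i(x)$ for one such $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{star}}

Cut off the function $g$ of Definition~\ref{defstar} outside a neighborhood of
$U$, and rename $\lambda'$ as $\lambda$. Let $Z$ be the Liouville field,
$\iota_Z\omega=\lambda$, and $\zeta_s$ its flow. Then $Z$ vanishes on $\Lambda$,
and $dH(Z)=\lambda(X_H)>0$ on $\Sigma\setminus\Lambda$. Therefore
\begin{equation}\label{inward}
\zeta_{-s}(U\setminus\Lambda)\subset\Int U\qquad\text{for all }s>0.
\end{equation}

\begin{lemma}\label{chart}
There is a Weinstein chart in which $\lambda=p\,dx$. In this chart,
$p\cdot v<0$ on $U\setminus\Lambda$.
\end{lemma}

\begin{proof}
The first statement is classical. Along $\Lambda$, the linearization $DZ$
vanishes on $T\Lambda$ and satisfies
$\omega(DZ\,\cdot,\cdot)+\omega(\cdot,DZ\,\cdot)=\omega$. So it induces the
identity on the normal bundle. By \cite{BLM}, a vector field with this property
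is the Euler field $\sum y_i\,\partial/\partial y_i$ of some tubular
neighborhood. Since $L_Z\lambda=\lambda$ and $\lambda(Z)=0$, we get
$\lambda=\sum a_{ij}(x)y_i\,dx_j$. The matrix $(a_{ij})$ is invertible because
$d\lambda$ is nondegenerate, and $p_j=\sum_i a_{ij}y_i$ defines the chart. We
restrict it to a disc bundle.

If $(x,p)\in U$ and $p\ne0$, then $(x,tp)\in\Int U$ for $0<t<1$ by
\eqref{inward}. Letting $t\to0$ in \eqref{taylor} shows that $p\cdot v\le0$ on
$U$. Since $v\ne0$, the inequality is strict at interior points of $U$. In
particular it is strict at $(x,p/2)$, hence at $(x,p)$.
\end{proof}

\noindent\emph{Chain recurrence implies rigidity:}
Let $K=K_F\ne\Lambda$ be a competitor. We construct a trapping region. Use the
chart of Lemma~\ref{chart}, and a metric for which it contains $D_4$. The set
$U\cap\{1/4\le|p|\le1\}$ is compact, so for small $\rho$ we have
\begin{equation}\label{half}
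\Psi(U\cap D_1)\subset\{p\cdot v<0\}\cup\Lambda .
\end{equation}
Fix such a $\rho$. By \eqref{inward}, $\zeta_{-s}(K)$ is again a competitor
different from $\Lambda$. It is generated by $e^{-s}F\circ\zeta_s$, with
primitive $e^{-s}S_F\circ\zeta_s$. Taking $s$ large, we may thus assume that
Proposition~\ref{selector} applies to $K$.

If $\Phi$ were constant, $K$ would contain almost every point of $\Lambda$, and
so $K=\Lambda$. Hence we can pick $a\in(\min\Phi,\max\Phi)\setminus\Spec F$. For
small $\beta>0$, the compact set $\Psi(K\cap D_1)\cap\{|\tilde S-a|\le\beta\}$
misses $\Lambda$. By \eqref{half}, $p\cdot v\le-\alpha$ on it for some
$\alpha>0$. Thus
$$d\Phi\cdot v\le-\alpha\qquad\text{almost everywhere on }\{|\Phi-a|<\beta\}.$$
By Fubini's theorem in flow boxes and the continuity of $\Phi$, the function
$\Phi$ decreases at rate at least $\alpha$ along every orbit segment in this open
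set. So $\{\Phi\le a\}$ is a trapping region.

\medskip\noindent\emph{Rigidity implies chain recurrence:}
This direction holds for every $\Sigma$. Let $N$ be a trapping region. Choose
$b:\Lambda\to[0,1]$ with $b^{-1}(0)=\psi_1(N)$ and
$b^{-1}(1)=\Lambda\setminus\Int N$, and put $u=\int_0^1b\circ\psi_t\,dt$. Then
$u$ takes the values $0$ and $1$, and $du\cdot v=b\circ\psi_1-b$ is negative
wherever $0<u<1$. Let $f=\kappa\circ u$, where $\kappa'\ge0$ is not identically
zero and has compact support in $(0,1)$. Then $df\cdot v\le-\alpha|df|^2$ for
some $\alpha>0$. By \eqref{taylor}, $\gr(\delta\,df)\neq\Lambda$ is a competitor
for small $\delta>0$. \hfill\qed

\medskip
Call a closed leaf \emph{nondegenerate} if its linearized return map in $\Lambda$
does not have the eigenvalue $1$.

\begin{prop}\label{dense}
Suppose that nondegenerate closed leaves are dense in $\Lambda$, and that some
primitive $\lambda+dg$ satisfies condition (a) of Definition~\ref{defstar}. Then
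$\Lambda$ is boundary rigid.
\end{prop}

\begin{proof}
Let $Z$ be the Liouville field of $\lambda'=\lambda+dg$, put $a=dH(Z)$, and write
$\lambda'|_{T\Lambda}=df$. By continuity, $df\cdot v=a\ge0$ on $\Lambda$. Hence
$a$ vanishes on closed leaves, and so on $\Lambda$. The first integral $f$ is
critical along nondegenerate closed leaves, so $df=0$ and $Z$ is tangent to
$\Lambda$.

As $a|_\Sigma$ is minimal on $\Lambda$, the field $[Z,X_H]=X_a-X_H$ is
proportional to $v$ along $\Lambda$. Thus $Z|_\Lambda$ is invariant under the
linearized flow, modulo $v$. Nondegeneracy and density give $Z|_\Lambda=ev$ for a
function $e$, which we extend to $M$. Now $\lambda'+d(eH)$ satisfies both (a) and
(b), and Theorem~\ref{star} applies.
\end{proof}

\section{The Maslov index---proof of Theorem~\ref{local}}\label{maslov}

We show that a competitor is a section near suitable invariant sets. The idea of
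playing a monotone rotation of tangent planes against the vanishing of the Maslov
class comes from Bialy and Polterovich \cite{BP}, who used it for invariant
submanifolds.

The \emph{velocity} of a path $\Pi_t$ of Lagrangian planes at $t_0$ is the
quadratic form $\dot A_{t_0}$ on $\Pi_{t_0}$, where $\Pi_t=\{p=A_tx\}$ in linear
Darboux coordinates with $A_{t_0}=0$.

\begin{lemma}\label{rot}
Let $K$ be a Lagrangian submanifold containing an orbit $z_t=\phi_P^t(z)$ of an
autonomous Hamiltonian $P$. Then $P|_K$ is critical at $z_t$, and the velocity of
$\Pi_t=(d\phi_P^t)^{-1}(T_{z_t}K)$ is the pull--back of the Hessian of $P|_K$ at
$z_t$.
\end{lemma}

\begin{proof}
The first claim holds because $X_P$ is tangent to $K$ at $z_t$. For the second,
it suffices to consider $t=0$. Take Darboux coordinates with $K=\{p=0\}$. Then
$\phi_P^{-t}(K)=\gr(df_t)$, where $f_0=0$ and $\partial_tf_t=P(x,df_t)$.
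Differentiate twice in $x$ at $t=0$.
\end{proof}

Let $\Sigma$ be optical along $\Lambda$, and work in the corresponding chart,
with $\lambda=p\,dx$. The fiberwise Hessian of $H+CH^2$ is positive definite
along $\Lambda$ for large $C$. So there are a thin open disc bundle $D$ and
$\kappa>0$ with
\begin{equation}\label{conv}
P(x,p):=p\cdot v(x)\le-\kappa|p|^2\qquad\text{on }U\cap D.
\end{equation}
Let $K=K_F\ne\Lambda$ be a competitor.

\medskip\noindent\emph{A monotone index:}
The Maslov class of $K$ vanishes, since $K$ is isotopic to $\Lambda$. So does
that of the vertical distribution on $D$, which is transverse to $\Lambda$. Hence
the Maslov index of $TK$ relative to the vertical is zero along all loops in
$K\cap D$. Let $K^\circ\subset K\cap D$ be the open set where $TK$ is transverse
to the vertical. We obtain a locally constant function $m:K^\circ\to\Z$ such that
the index of any path in $K\cap D$ from $z\in K^\circ$ to $z'\in K^\circ$ equals
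$m(z')-m(z)$.

The flow of $P$ is the cotangent lift of $\psi_t$, and it preserves the vertical
distribution. Consider a leaf $\psi_t(z)$ contained in $K$. By \eqref{conv}, the
Hessian of $P|_K$ along this leaf is negative definite on vertical vectors. By
Lemma~\ref{rot}, all crossings of $T_{\psi_tz}K$ with the vertical have negative
definite crossing form. Such crossings are isolated and contribute negatively to
the index \cite{RS}. Consequently, \emph{$m(\psi_tz)$ is defined outside a
discrete set of times, and it drops strictly at each of these times.}

\medskip\noindent\emph{An invariant set in $K^\circ$:}
Let $a$ be one of $c_\pm(F)$, and $J=\Inv A_\pm$ the corresponding set. By
Proposition~\ref{level}, $J$ contains a minimal set $Y$. If some $z\in Y$ were
not in $K^\circ$, we would have $m(\psi_\delta z)<m(\psi_{-\delta}z)$ for small
$\delta>0$. But the forward orbit of $\psi_\delta z$ comes back arbitrarily close
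to $\psi_{-\delta}z$, contradicting monotonicity. Thus $Y\subset K^\circ$, and
$m$ takes a constant value $m_0$ on $Y$.

Let $J_0\supset Y$ be the union of all leaves in $J\cap m^{-1}(m_0)$. This set is
compact. Indeed, along a limit leaf $m$ equals $m_0$ whenever it is defined; so
it never drops, and is always defined.

The projection $K^\circ\to\Lambda$ is a local diffeomorphism and is the identity
on $J_0$. Therefore a neighborhood of $J_0$ in $m^{-1}(m_0)$ has the form
$\gr(df)$, where $f$ is defined near $J_0$ and $f(x)=S_F(x,df(x))$. By
\eqref{conv},
\begin{equation}\label{lyap}
df\cdot v\le-\kappa|df|^2 .
\end{equation}

\medskip\noindent\emph{Isolation:}
Take a compact neighborhood $N$ of $J_0$ in the domain of $f$, and put
$N_\eta=N\cap\{|f-a|\le\eta\}$. Along a leaf contained in $N_0$ we have $df=0$
by \eqref{lyap}, so this leaf lies in $J\cap m^{-1}(m_0)$. Hence
$\Inv N_0=J_0$. The compact sets $\Inv N_\eta$ decrease to $J_0$ as $\eta\to0$,
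so they lie in $\Int N$ for small $\eta$. By Sard's theorem we may also assume
that $a\pm\eta$ are regular values of $f$. Then \eqref{lyap} shows that no leaf
contained in $N_\eta$ touches $\{f=a\pm\eta\}$. Thus $\Inv N_\eta$ is a
non--empty isolated invariant set.

By Lemma~\ref{nondeg}, the sets $J_0$ for $a=c_-(F)$ and $a=c_+(F)$ are disjoint.
Choosing disjoint neighborhoods $N$ proves the first assertion of the theorem.

Finally, suppose that every point lies in its own $\omega$--limit set, and let
$I=\Inv N\subset\Int N$. A point whose forward orbit stays in $N$ has its
$\omega$--limit set in $I$, and so belongs to $I$. This makes $I$ a repeller
\cite[Ch.~II.5]{Co}. As the flow is chain recurrent, $I$ is empty or equal to
$\Lambda$. Hence $\Lambda$ is boundary rigid. \hfill\qed

\section{Lifting the characteristic flow---proof of Theorem~\ref{nielsen}}
\label{lift}

We are going to turn a generating function of $K$ into a Lyapunov function for a
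new flow. This flow still has a global cross--section, and its relevant closed
orbits project to leaves in $K\cap\Lambda$.

\subsection{Invariance of the index}

The definition of $i(v,\gamma)$ makes sense for any flow with a global
cross--section. The following is a form of the homotopy invariance in Nielsen
theory \cite{Ji}.

\begin{lemma}\label{index}
Let $V_0,V_1$ be vector fields on a closed manifold $P$, and
$\tau_0,\tau_1:P\to\R/\Z$ homotopic maps with $d\tau_j(V_j)>0$. Then
$i(V_0,\gamma)=i(V_1,\gamma)$ for every class $\gamma$ with
$n=\int_\gamma d\tau_0\ge1$.
\end{lemma}

\begin{proof}
Let $\tilde P\to P$ be the $\Z$--covering induced by $\tau_0$. Both $\tau_j$ lift
to proper functions $\tilde\tau_j$, which the generating deck transformation
$\Delta$ increases by $1$. The flow of $V_j$ gives a deformation retraction
$r_j^s$, $s\in[0,1]$, of $\tilde P$ onto the compact level
$Y_j=\tilde\tau_j^{-1}(0)$, with $r_j^0=\mathrm{id}$. The map $r_j^1\Delta^{-n}$
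takes values in $Y_j$, and restricts on $Y_j$ to the $n$--th return map. So these
two maps have the same fixed points and the same indices \cite{Do}.

Consider the maps $r_1^sr_0^t\Delta^{-n}$, where $(s,t)$ moves along two sides of
the unit square, from $(0,1)$ through $(1,1)$ to $(1,0)$. They form a homotopy
from $r_0^1\Delta^{-n}$ to $r_1^1\Delta^{-n}$ with compact image. A fixed point
$z$ determines a loop in $P$, namely the projection of
$u\mapsto r_1^{us}r_0^{ut}\Delta^{-n}z$, $u\in[0,1]$. The class of this loop is
locally constant in $(z,s,t)$, and at the two ends of the homotopy it is the
class of the closed orbit. The fixed points of class $\gamma$ thus form a compact
open subset of the fixed point set of the homotopy. The lemma follows from the
homotopy invariance of the fixed point index \cite{Do}.
\end{proof}

\subsection{The lifted flow}

Applying a shift and a Hamiltonian diffeomorphism, we may assume that
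$\Lambda=\cO$. Multiplying $H$ by a positive function, we may assume that
$d\tau(v)=1$. Let $K$ be a competitor. By \eqref{taylor} and compactness, there
is $C>0$ with
\begin{equation}\label{quad}
p\cdot v\le C|p|^2\qquad\text{on }K.
\end{equation}

By Sikorav's theorem \cite{Si}, $K$ has a generating function
$S:X\times\R^d\to\R$ which equals a nondegenerate quadratic form $Q(\xi)$ outside
a compact set. This means that $0$ is a regular value of $d_\xi S$, and
$$K=\{(x,d_xS(x,\xi))\mid(x,\xi)\in W\},\qquad W=\{d_\xi S=0\}.$$
We may take $d\ge2$. Let $B\subset\R^d\subset S^d$ be an open ball about $0$ such
that $S-Q$ has compact support in $X\times B$. Choose a function $q$ on the
sphere $S^d$ which equals $Q$ near $\bar B$. Replacing $S$ by $q$ outside
$X\times B$, we regard $S$ as a function on the closed manifold $P=X\times S^d$.
Give $P$ a product metric. Note that $P$ and $X$ have the same free homotopy
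classes of loops.

\begin{lemma}\label{field}
There is a vector field $\eta$, tangent to the spheres and compactly supported in
$X\times B$, such that $d_xS\cdot v+d_\xi S\cdot\eta\le C|d_xS|^2$ on $P$.
\end{lemma}

\begin{proof}
The condition is convex in $\eta$, so it suffices to satisfy it locally. Put
$u=d_xS\cdot v-C|d_xS|^2$. Off the support of $S-q$ we have $u=0$, and take
$\eta=0$. Near a point where $d_\xi S\ne0$, take
$\eta=-u\,\nabla_\xi S/|\nabla_\xi S|^2$. Near a point of $W$, the functions
$\partial S/\partial\xi_i$ are part of a coordinate system. By Hadamard's lemma,
$$u=u\circ\pi+\sum a_i\,\frac{\partial S}{\partial\xi_i},$$
where $\pi$ is a local projection to $W$ and the $a_i$ are smooth. Since
$u\le0$ on $W$ by \eqref{quad}, we can take
$\eta=-\sum a_i\,\partial/\partial\xi_i$.
\end{proof}

Define
\begin{align*}
V_0&=(v,\,-\nabla q), & \tau_0&=\tau-q/\epsilon,\\
V_1&=\big(v-(C+1)\nabla_xS,\ \eta-\nabla_\xi S\big), & \tau_1&=\tau-S/\epsilon .
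\end{align*}
Lemma~\ref{field} gives
\begin{equation}\label{grad}
dS(V_1)\le-|dS|^2 .
\end{equation}
Clearly $d\tau_0(V_0)\ge1$. Further, with $C'=(C+1)\max|d\tau|$,
$$d\tau_1(V_1)\ge1-C'|dS|+|dS|^2/\epsilon,$$
which is positive for small $\epsilon>0$. So Lemma~\ref{index} yields
$i(V_0,\gamma)=i(V_1,\gamma)$.

By \eqref{grad}, the closed orbits of $V_1$ consist of critical points of $S$.
Those of $V_0$ consist of critical points of $q$. In particular, no closed orbit
meets $X\times\partial B$. The pairs $(V_0,\tau_0)$ and $(V_1,\tau_1)$ agree near
the complement of $X\times B$, so the orbits lying there contribute equally to
the two indices. The contributions from $X\times B$ must then be equal as well.

For $V_0$, this contribution comes from $X\times\{0\}$. Sliding along the flow
conjugates the return map of $V_0$ for $\tau_0$ to the one for $\tau$. The latter
is the product of $T$ with the time--1 map of $-\nabla q$, for which $0$ is a
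hyperbolic fixed point. Hence the contribution is $\pm i(v,\gamma)$.

If $\gamma$ is essential, we conclude that $V_1$ has a closed orbit
$(x(t),\xi(t))$ of class $\gamma$ in $X\times B$. Along it $dS=0$. Thus
$\dot x=v(x)$ and $(x(t),0)\in K$. This proves Theorem~\ref{nielsen}.
\hfill\qed

\subsection{Proof of Theorem~\ref{any}}

The first case follows from Theorem~\ref{two}, since every non--empty compact
invariant set contains a minimal set.

For the second, recall that two fixed points of $T^n$ determine freely homotopic
loops exactly when some iterate of $T$ takes one into the Nielsen class of the
other \cite{Ji}. Nielsen classes and indices are preserved by topological
conjugacy. For an ergodic toral automorphism no eigenvalue is a root of unity.
So each fixed point of $T^n$ has index $\pm1$ and is alone in its Nielsen class.
The same holds for the non--singular periodic points of a pseudo--Anosov map of a
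closed surface \cite{Ha}. In both cases these points are dense.

A leaf through such a point of minimal period $n$ is therefore the only leaf in
its class $\gamma$, and $i(v,\gamma)=\pm n\neq0$. By Theorem~\ref{nielsen}, every
competitor contains all these leaves. Hence it contains $\Lambda$, and so equals
$\Lambda$. \hfill\qed

\section{Boundary rigidity in the four--ball}\label{ball}

For $0<a\le b$, let $L(a,b)\subset\R^4$ be the product of two circles enclosing
the areas $a$ and $b$. It lies in the boundary of the closed ball
$B(a+b)$, where $B(R)=\{\pi|z|^2\le R\}$. Call it \emph{weakly boundary rigid} if
each of its images under a Hamiltonian diffeomorphism of $\R^4$ which lies in
this ball is contained in the boundary sphere. Question~7.2 of \cite{PPS} asks
about this property, for deformations inside the ball. The case $a=b$ was settled
by Dimitroglou Rizell \cite{DR}; see Faisal and Li \cite{FL} for extremal tori in
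ellipsoids. For $a<b$ the torus is not extremal.

Hind and Opshtein \cite{HO} proved that the infimum of all $R$ for which $L(a,b)$
has a Hamiltonian image in $B(R)$ equals $\min(a+b,3a)$. Together with
Lemmas~\ref{sull} and~\ref{rot}, this settles all cases.

\begin{thm}
The torus $L(a,b)$ is weakly boundary rigid if and only if $b\le2a$.
\end{thm}

\begin{proof}
If $b>2a$, the torus can be moved into the interior by \cite{HO}. Let $b\le2a$,
and suppose that a Hamiltonian image $K\subset B=B(a+b)$ is not contained in
$\partial B$. The two factors give a basis of $H_1(K,\Z)$, with areas $a,b$ and
Maslov indices $2,2$. The orbits of $H=\pi|z|^2$ in $\partial B$ are the Hopf
circles; they have period $1$ and area $a+b$.

We claim that every such circle in $K$ has Maslov index greater than $4$. The
loop of planes $\Pi_t$ from Lemma~\ref{rot} has negative semidefinite velocity,
because $H|_K$ is maximal on the circle. The loop $d\phi_H^t(\Pi_0)$ has negative
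definite velocity and index $4$. The index of the circle is the sum of the
indices of these two loops, and the index of a loop is a fixed multiple of the
integrated trace of its velocity. So the circle has index at least $4$, with
equality only if the Hessian of $H|_K$ vanishes along it.

Suppose that the Hessian vanishes along a circle. Then $TK$ is invariant along
it. Hence there are Darboux coordinates near the circle, with $x_1\in\R/\Z$ and
$H=a+b+p_1$, in which the circle is $\{x_2=0,\ p=0\}$ and $K$ is the graph of a
closed form $p_1dx_1+p_2dx_2$. Here $p_1\le0$, and $\oint p_1\,dx_1=0$ for each
small $x_2$. Thus $p_1\equiv0$, and $K$ lies in $\partial B$ near the circle. It
follows that the union of the Hopf circles in $K$ with vanishing Hessian is open.
It is also closed, so $K\subset\partial B$. This contradiction proves the claim.

Therefore the class $(k,l)$ of a Hopf circle in $K\cap\partial B$ satisfies
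$k+l\ge3$ and $ka+lb=a+b$. Hence
$$(1-l)(b-a)=a(k+l-2)>0,$$
and $l\le0$. An embedded essential circle in a torus has primitive class, which
excludes $l=0$. So $l<0$.

Transport the action--angle chart of $L(a,b)$ to $K$, and let $\eta$ be the
differential of the second angle, with periods $(0,1)$. The field $X_H$ is
tangent to $K$ along $A=K\cap\partial B$. Every invariant measure on $A$ is an
average of Hopf circles, so it gives $\eta(X_H)$ a negative integral. By
Lemma~\ref{sull}, $(\eta+dG)(X_H)<0$ on $A$ for some $G$. This expression is the
derivative of $H$ under the deformation $K_\delta=\gr(\delta(\eta+dG))$ of $K$.
Thus $K_\delta\subset\Int B$ for small $\delta>0$. But $K_\delta$ is Hamiltonian
isotopic to $L(a,b+\delta)$, and $\min(a+b+\delta,3a)\ge a+b$. This contradicts
\cite{HO}.
\end{proof}

We end with what remains open. Outside the classes of Example~\ref{exc}, we have
no dynamical characterization of the flows which force rigidity in every
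hypersurface. Our methods do not decide the following two cases.

\begin{que}
Does the geodesic flow of a hyperbolic surface force boundary rigidity in every
hypersurface? Can condition (b) be omitted from Theorem~\ref{star} whenever the
flow has a dense leaf?
\end{que}

\begin{thebibliography}{99}

\bibitem{ABC} A. Abbondandolo, O. Bernardi, F. Cardin, \emph{Chain recurrence,
chain transitivity, Lyapunov functions and rigidity of Lagrangian submanifolds of
optical hypersurfaces}, J. Dynam. Differential Equations 30 (2018);
arXiv:1510.04491.

\bibitem{AOS} L. Amorim, Y.-G. Oh, J. Oliveira dos Santos, \emph{Exact Lagrangian
submanifolds, Lagrangian spectral invariants and Aubry--Mather theory}, Math.
Proc. Cambridge Philos. Soc. 165 (2018); arXiv:1603.06966.

\bibitem{BS} P. Bernard, J. Oliveira dos Santos, \emph{A geometric definition of
the Aubry--Mather set}, J. Topol. Anal. 2 (2010).

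\bibitem{BP} M. Bialy, L. Polterovich, \emph{Hamiltonian systems, Lagrangian tori
and Birkhoff's theorem}, Math. Ann. 292 (1992).

\bibitem{BLM} H. Bursztyn, H. Lima, E. Meinrenken, \emph{Splitting theorems for
Poisson and related structures}, J. Reine Angew. Math. 754 (2019).

\bibitem{Co} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS
Regional Conf. Ser. in Math. 38, Amer. Math. Soc., 1978.

\bibitem{DR} G. Dimitroglou Rizell, \emph{Uniqueness of extremal Lagrangian tori
in the four--disc}, Proc. G\"okova Geometry--Topology Conference 2015.

\bibitem{Do} A. Dold, \emph{Fixed point index and fixed point theorem for
Euclidean neighborhood retracts}, Topology 4 (1965).

\bibitem{FL} S. Faisal, Y. Li, \emph{Lagrangian capacity and chain level string
topology}, arXiv:2606.20051.

\bibitem{FFR} A. Fathi, A. Figalli, L. Rifford, \emph{On the Hausdorff dimension
of the Mather quotient}, Comm. Pure Appl. Math. 62 (2009).

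\bibitem{Ha} M. Handel, \emph{Global shadowing of pseudo--Anosov homeomorphisms},
Ergodic Theory Dynam. Systems 5 (1985).

\bibitem{HO} R. Hind, E. Opshtein, \emph{Squeezing Lagrangian tori in dimension
4}, Comment. Math. Helv. 95 (2020), 535--567.

\bibitem{Ji} B. Jiang, \emph{Estimation of the number of periodic orbits},
Pacific J. Math. 172 (1996).

\bibitem{Le} R. Leclercq, \emph{Spectral invariants in Lagrangian Floer theory},
J. Mod. Dyn. 2 (2008).

\bibitem{LZ} R. Leclercq, F. Zapolsky, \emph{Spectral invariants for monotone
Lagrangians}, J. Topol. Anal. 10 (2018); arXiv:1505.07430.

\bibitem{Ma} A. Manning, \emph{There are no new Anosov diffeomorphisms on tori},
Amer. J. Math. 96 (1974).

\bibitem{Oh} Y.-G. Oh, \emph{Symplectic topology as the geometry of action
functional I}, J. Differential Geom. 46 (1997).

\bibitem{PPS} G. P. Paternain, L. Polterovich, K. F. Siburg, \emph{Boundary
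rigidity for Lagrangian submanifolds, non--removable intersections, and
Aubry--Mather theory}, Mosc. Math. J. 3 (2003); arXiv:math/0207140.

\bibitem{RS} J. Robbin, D. Salamon, \emph{The Maslov index for paths}, Topology
32 (1993).

\bibitem{Si} J.-C. Sikorav, \emph{Probl\`emes d'intersections et de points fixes
en g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. 62 (1987).

\bibitem{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated
manifolds and complex manifolds}, Invent. Math. 36 (1976).

\bibitem{Vi} C. Viterbo, \emph{Symplectic topology as the geometry of generating
functions}, Math. Ann. 292 (1992).

\end{thebibliography}

\end{document}
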